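# Sokal's conjectures on the deformed exponential function: a disproof and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_k(q)$ be the zeros of $F(x,q)=\sum_{n\ge0}q^{\binom n2}x^n/n!$. Sokal conjectured that every nonconstant Taylor coefficient of $-kq^{1-k}/x_k(q)$ is nonpositive. We show that this is false for every sufficiently large $k$. We also show that $F$ has only finitely many multiple zeros $(x,q)$ with $|q|\le1$. This proves his analyticity conjecture for every sufficiently large $k$.

## 1. Introduction

For $0<q<1$ the zeros of $F(\cdot,q)$ are simple and negative, $0>x_1>x_2>\cdots$, and $F=\prod_k(1-x/x_k)$; see [MFB, K]. Sokal proved that for complex $0<|q|<0.2078$ the zeros remain simple and analytic, with $|x_1|<|x_2|<\cdots$ [K, Theorem 1]. They have expansions
$$x_k(q)=-kq^{1-k}\Big(1+\sum_{n\ge1}a_{k,n}q^n\Big)=\frac{-kq^{1-k}}{1-\sum_{n\ge1}\hat a_{k,n}q^n}.\tag{1}$$
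Sokal [S] conjectured that the zeros are simple throughout the unit disc. He also made three conjectures about (1), numbered here as in [K]. Each implies the one before it.

- **Conjecture 1.** Both series in (1) converge for $|q|<1$.
- **Conjecture 2.** All $a_{k,n}\ge0$.
- **Conjecture 3.** All $\hat a_{k,n}\ge0$.

**Previous results.** Sokal verified Conjectures 2 and 3 for $k=1$ and $n\le65535$. Kuznetsov [K] verified them for all $k$ and $n\le300$. Sokal [S2] proved their analogues for the leading root of the partial theta function.

Eremenko [E] proved that all zeros are simple when $|q|<0.39$, and that all but finitely many are simple for each fixed $|q|<1$. Dyachenko [D] proved simplicity for purely imaginary $q$, and also treated negative $q$. These results allow infinitely many collisions of zeros as $|q|\to1$, and they do not give Conjecture 1 for any $k$.

**New results.**

**Theorem 1.** *Conjecture 3 is false. For every sufficiently large $k$ there is an $n$ with $\hat a_{k,n}<0$.*

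**Theorem 2.** *There are only finitely many pairs $(x,q)$ with $|q|\le1$ and $F(x,q)=F_x(x,q)=0$. Conjecture 1 holds for every sufficiently large $k$.*

The proofs use compactness and give no explicit thresholds. I do not prove that the finite set in Theorem 2 is empty. Conjecture 2 and the case $k=1$ of Conjecture 3 remain open.

**The idea.** Let $I_n(q)$ be the inversion enumerator of labelled trees, or equivalently of parking functions. It has nonnegative coefficients, $I_n(1)=(n+1)^{n-1}$, and by Mallows and Riordan [MR],
$$\frac{F_x(x,q)}{F(x,q)}=\sum_{n\ge0}(q-1)^nI_n(q)\frac{x^n}{n!}.\tag{2}$$

Chebikin and Postnikov [CP] showed that changing the sign of $q$ collapses the parking-function sum to a positive object with an alternating structure. For $0<s\le1$, their volume formula gives, after rescaling,
$$I_n(-s)=n!\operatorname{Vol}\{y\in\mathbb R_{\ge0}^n:\ y_1\le1,\ sy_{i-1}+y_i\le1\ \ (2\le i\le n)\}.$$
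In particular, $I_n(-1)$ counts alternating permutations.

We study the zeros through a similar sign change in $F$. It lets us compute their scaling limits at both $q=1$ and $q=-1$ from the number of parking functions. The first limit has a singularity of exponent $5/3$. The second has a stronger one, of exponent $3/2$, which is impossible for a series whose coefficients have one sign. For Theorem 2 we work near all roots of unity.

We use the tree function $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$. It is continuous on $|z|\le1/e$, where
$$T=ze^T,\qquad |T|\le T(1/e)=1,\qquad e^{T}=\sum_{n\ge0}(n+1)^{n-1}z^n/n!.$$
Put $w=-T(-1/e)$. Then $we^w=1/e$ and $0<w<1/e$.

## 2. Proof of Theorem 1

Write
$$u_k(q)=-kq^{1-k}/x_k(q)=1-\sum_{n\ge1}\hat a_{k,n}q^n.$$
For $0<s<1$ put $\mu_j=1/((1-s)|x_j(s)|)$. Comparing (2) with the product for $F$ gives, for $n\ge1$,
$$(1-s)\sum_j\mu_j^n=\frac{I_{n-1}(s)}{(n-1)!}\ \nearrow\ \frac{n^{n-1}}{n!}\qquad(s\nearrow1).\tag{3}$$
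Taking $n$th roots shows that $\mu_j\le e$.

### The limit at $q=1$

**Lemma 1.** *For $\kappa>0$ the limit $U_+(\kappa)=\lim_k u_k(e^{-\kappa/k})$ exists, and $U_+''(\kappa)=O(\kappa^{-1/3})$ as $\kappa\downarrow0$.*

*Proof.* For $0<\theta<\pi$ let
$$R(\theta)=\frac{\sin\theta}{\theta}e^{\theta\cot\theta},\qquad K(\theta)=\frac{\theta(1-\theta\cot\theta)}{\pi}.$$
Then
$$\pi K'=-\theta R'/R=(1-\theta\cot\theta)^2+\theta^2>0.$$
So $M=R\circ K^{-1}$ decreases strictly from $e$ to $0$ on $(0,\infty)$.

On the contour $z=\theta\cot\theta+i\theta$, $|\theta|<\pi$, we have $e^z/z=R(|\theta|)$. Integrating $e^{nz}z^{-n-1}$ along it gives the known identity $\pi^{-1}\int_0^\pi R^n\,d\theta=n^n/n!$, due to Bouwkamp. Hence
$$\int_0^\infty M^n\,d\kappa=-\frac1\pi\int_0^\pi\theta R^{n-1}R'\,d\theta=\frac{n^{n-1}}{n!}.$$

By (3) and the method of moments, the probability measures $(1-s)\sum_j\mu_j\delta_{\mu_j}$ on $[0,e]$ converge to the image of $M(\kappa)\,d\kappa$ under $M$. This limit has no atoms, so
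$$(1-s)\,\#\{j:\mu_j>M(\kappa')\}\to\kappa'\qquad(\kappa'>0).$$
For $s=e^{-\kappa/k}$ it follows that $\mu_k\to M(\kappa)$. Since $u_k(s)=k(1-s)s^{1-k}\mu_k$, we obtain
$$U_+(\kappa)=\kappa e^\kappa M(\kappa).$$

Near $0$, both $R$ and $K^{2/3}=(3\pi)^{-2/3}\theta^2+\cdots$ are analytic in $\theta^2$. Thus $M$ is analytic in $\kappa^{2/3}$, which gives the bound. ∎

### The limit at $q=-1$

Define
$$P(y)=\sum_{n\text{ odd}}(-1)^{(n-1)/2}\frac{n^{n-2}}{n!}y^n,\qquad \kappa(y)=\frac2\pi P(y).$$
For $|y|\le1/e$ we have
$$P'(y)=\frac{T(iy)-T(-iy)}{2iy},\qquad |P'(y)-1|\le\frac{e(1+w)}2-1<0.9.\tag{4}$$
The inequality follows by summing the absolute values of the nonconstant terms.

**Lemma 2.** *Each $u_k$ continues analytically along $(-1,0]$. For $0<y<1/e$ and $\kappa=\kappa(y)$,*
$$u_k(-e^{-\kappa/k})\to\kappa e^\kappa/y.$$

*Proof.* We have $(-1)^{\binom n2}=\cos(n\pi/2)+\sin(n\pi/2)$. Hence, for real $x$ and $0<s<1$,
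$$F(x,-s)=\operatorname{Re}F(ix,s)+\operatorname{Im}F(ix,s)=\sqrt2\,|F(ix,s)|\sin\big(\Theta_s(x)+\tfrac\pi4\big),$$
where $\Theta_s(x)=\sum_j\arctan(x/|x_j(s)|)$. At $s=1$ the first equality reads $F(x,-1)=\cos x+\sin x$, which by (2) is the formula for $I_n(-1)$.

The function $\Theta_s(x)$ is real-analytic in $(x,s)$, being a continuous argument of $F(ix,s)\ne0$. In $x$ it is an odd bijection of $\mathbb R$ with positive derivative. Thus the real zeros of $F(\cdot,-s)$, in order of increasing modulus, are $(-1)^kr_k(s)$, where
$$\Theta_s(r_k)=(2k-1)\pi/4,$$
and $r_k$ is real-analytic on $(0,1)$.

For small $s$ all zeros are real, because the coefficients in (1) are real. Therefore $x_k(-s)=(-1)^kr_k(s)$ for small $s$. The formula $u_k(-s)=ks^{1-k}/r_k(s)$ then gives the continuation.

By (3) and dominated convergence,
$$(1-s)\,\Theta_s\Big(\frac y{1-s}\Big)=(1-s)\sum_j\arctan(\mu_jy)\to P(y)\qquad(0\le y<1/e).$$
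The left side increases with $y$, and $P$ is strictly increasing. For $s=e^{-\kappa/k}$ we have $(1-s)(2k-1)\pi/4\to\pi\kappa/2$. Hence $(1-s)r_k\to y$ when $\kappa=\kappa(y)$. ∎

### The contradiction

Suppose that for infinitely many $k$ we have $\hat a_{k,n}\ge0$ for all $n$, and consider only those $k$. The function $u_k$ is analytic and positive along $[0,1)$. By Pringsheim's theorem its series converges in the unit disc, and $\sum_n\hat a_{k,n}\le1$.

The functions $u_k(\pm e^{-\kappa/k})$ are therefore bounded by $2$ on $\operatorname{Re}\kappa>0$. By Montel's theorem, along a subsequence they converge locally uniformly to holomorphic functions $U_\pm$. The sign assumption gives
$$\Big|\frac{d^2}{d\kappa^2}u_k(-e^{-\kappa/k})\Big|\le\sum_n\hat a_{k,n}\frac{n^2}{k^2}e^{-n\operatorname{Re}\kappa/k}.$$
The right side tends to $-U_+''(\operatorname{Re}\kappa)$. So Lemma 1 yields
$$|U_-''(\kappa)|\le C(\operatorname{Re}\kappa)^{-1/3}\qquad(0<\operatorname{Re}\kappa\le1).\tag{5}$$

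Consider the half-disc $|y|<1/e$, $\operatorname{Re}y>0$. Since $P$ is imaginary on the imaginary axis, (4) gives on this half-disc
$$\operatorname{Re}P(y)\ge0.1\operatorname{Re}y,\qquad |P(y)|\ge0.1|y|,\qquad 0.1\le|P'(y)|\le1.9.$$
By Lemma 2 and the identity theorem, $U_-(\kappa(y))=\kappa(y)e^{\kappa(y)}/y$ throughout the half-disc.

Take $y=-i/e+(1+i)\varepsilon$ with $\varepsilon\downarrow0$. Differentiating the last identity twice gives
$$U_-''(\kappa(y))=\frac{\kappa(y)e^{\kappa(y)}}{y^2}\,\frac{\kappa''(y)}{\kappa'(y)^3}+O(1).$$
From $z=Te^{-T}$ we get $T'=T/(z(1-T))$, and $|1-T(z)|^2\asymp|1-ez|$ as $z\to1/e$. By (4), $|\kappa''(y)|\asymp\varepsilon^{-1/2}$. Thus
$$|U_-''(\kappa(y))|\asymp\varepsilon^{-1/2},\qquad\operatorname{Re}\kappa(y)\asymp\varepsilon.$$
This contradicts (5) and proves Theorem 1. ∎

## 3. Excluding large multiple zeros

For $\operatorname{Re}\tau\ge0$ put
$$f(\xi,\tau)=\sum_{n\ge1}\frac{e^{n\xi-\tau n^2/2}}{\Gamma(n)}=e^{\xi-\tau/2}F(e^{\xi-3\tau/2},e^{-\tau}).$$
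Define $\nu>0$ by $\log\nu+\nu\operatorname{Re}\tau=\operatorname{Re}\xi$. The largest term of the series has index $\nu+O(1)$.

**Proposition.** *The number $\nu$ is bounded on the set where $f=f_\xi=0$.*

Suppose instead that $\nu\to\infty$ along a sequence of multiple zeros. By Sokal's theorem for small $|q|$, we have $\operatorname{Re}\tau\le2$. All limits in this section are taken along this sequence, and we pass to subsequences freely. The letters $c,C$ denote positive constants.

### 3.1. Reduction to roots of unity

By Jacobi's triple product, for $0<|p|<1$ the function $\sum_{j\in\mathbb Z}z^jp^{j(j-1)/2}$ vanishes only at the points $z\in-p^{\mathbb Z}$, and these zeros are simple.

**Lemma 3.** *For each member of a sequence, let $b_j\ne0$ and $d_j$ be given on an interval of integers, these intervals exhausting $\mathbb Z$. Put $p_j=b_{j-1}b_{j+1}/b_j^2$. Suppose that*
$$b_0=1=\max|b_j|,\qquad |p_j|\le\delta<1,\qquad |d_j|\le C(1+|j|).$$
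*Suppose also that $p_j\to p$ and $d_j\to j$ for each fixed $j$, with $p$ independent of $j$. Then $\sum b_j$ and $\sum d_jb_j$ cannot both tend to $0$.*

*Proof.* We have $|b_j|\le\delta^{|j|(|j|-1)/2}$, so we may pass to termwise limits. If $p=0$, only $b_0$ and at most one of $b_{\pm1}$ survive, and the claim is immediate. Otherwise $b_j\to z^jp^{j(j-1)/2}$ with $z\ne0$, and the triple product applies. ∎

If $\operatorname{Re}\tau\ge c$, apply Lemma 3 to the terms of $f$, centred at a largest term, with $d_j=j$. The ratios $p_j$ have the form $e^{-\tau}(n-1)/n$, so we get a contradiction. Hence
$$\rho:=\operatorname{Re}\tau+1/\nu\to0.$$

We now use rational approximation and Gauss sums, as in the Hardy–Littlewood treatment of theta series. By Dirichlet's theorem there are coprime integers $a,m$ with $1\le m\le\rho^{-1/2}$ such that $t=\tau+2\pi ia/m$ satisfies $|\operatorname{Im}t|\le2\pi\rho^{1/2}/m$. Thus $t\to0$. Put
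$$\beta=\nu t,\qquad B=|1+\beta|,\qquad \Lambda=\frac{\nu(1+\operatorname{Re}\beta)}{m^2B^2}.$$
Then $\operatorname{Re}\beta\ge0$ and $1\le B=o(\nu)$. Also $mB\le8\nu\rho^{1/2}$, so $\Lambda\ge1/64$.

The function $\chi(n)=e^{\pi ian(n+m)/m}$ has period $m$. Write $\chi(n)=\sum_{j\bmod m}c_je^{2\pi ijn/m}$. If $a\bar a\equiv1\pmod m$, then $\chi(n+\bar a)=\chi(n)\chi(\bar a)e^{2\pi in/m}$, so
$$c_je^{2\pi ij\bar a/m}=\chi(\bar a)c_{j-1}.$$
Consequently $|c_j|\ne0$ and $c_{j-1}c_{j+1}/c_j^2$ are both independent of $j$.

For an affine function $L$ and real $\phi$, define
$$E_L(\phi)=\sum_{n\ge1}L(n/\nu)\frac{e^{n(\log\nu+\beta+i\phi)-tn^2/2}}{\Gamma(n)}.$$
The subscripts $1$ and $\mathrm{id}$ will denote $L(\sigma)=1$ and $L(\sigma)=\sigma$. For a suitable real $\phi_0$ and $\phi_j=\phi_0+2\pi j/m$, the equations $f=f_\xi=0$ say that
$$\sum_{j\bmod m}c_jE_L(\phi_j)=0\quad\text{for every affine }L.\tag{6}$$

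### 3.2. Saddles in the right half-plane

For $\sigma=x+iy$ set
$$\Phi(\sigma)=\sigma-\sigma\log\sigma+\beta(\sigma-\sigma^2/2)+i\phi\sigma,\qquad H=\operatorname{Re}\Phi,$$
$$g(\sigma)=\log\sigma+\beta(\sigma-1).$$
Then $\Phi'=i\phi-g$.

Regard the summand of $E_L$ as a function of real $n$, extended by zero for $n\le0$. It is continuous and rapidly decreasing, and its derivative has bounded variation. Poisson summation and Stirling's formula turn (6) into
$$\sum_{j\in\mathbb Z}c_j\Psi_L(\phi_j)=0,\qquad\Psi_L(\phi)=\int_0^\infty L(\sigma)\sigma^{1/2}S(\nu\sigma)e^{\nu\Phi(\sigma)}\,d\sigma.\tag{7}$$
Here $S$ is holomorphic and bounded in the right half-plane, continuous up to its boundary, and tends to $1$ at infinity.

Since $\operatorname{Re}g'>0$ in that half-plane, $H$ is strictly concave on horizontal lines there. On the imaginary axis,
$$H(iy)=\tfrac\pi2|y|-(\phi+\operatorname{Im}\beta)y+\tfrac12y^2\operatorname{Re}\beta,\tag{8}$$
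which is convex and vanishes at $0$.

Let $\sigma_\phi$ be the branch of solutions of $g(\sigma)=i\phi$ that equals $1$ at $\phi=0$, and put $h(\phi)=H(\sigma_\phi)$. While $\operatorname{Re}\sigma_\phi>0$,
$$\frac{d\sigma_\phi}{d\phi}=\frac i{g'},\qquad h'=-\operatorname{Im}\sigma_\phi,\qquad h''=-\operatorname{Re}\frac1{g'}<0.\tag{9}$$
Also $h(0)=1+\operatorname{Re}\beta/2$. On compact subsets of the open half-plane,
$$|g'|\asymp B,\qquad\operatorname{Re}g'\asymp1+\operatorname{Re}\beta,\qquad g''=O(1).\tag{10}$$

**Lemma 4.** *Let $\pm\phi_\pm\ge cB$. Suppose that on $[\phi_-,\phi_+]$ we have $h\ge c$, and that $\sigma_\phi$ stays in a fixed compact subset of the open right half-plane. Then, uniformly on this interval,*
$$\Psi_1(\phi)\sim\Big(\frac{2\pi\sigma_\phi}{\nu g'(\sigma_\phi)}\Big)^{1/2}e^{\nu\Phi(\sigma_\phi)},\qquad\frac{\Psi_{\mathrm{id}}(\phi)}{\Psi_1(\phi)}=\sigma_\phi+o\big((\nu B)^{-1/2}\big).$$
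*The sum of $|\Psi_1(\phi_j)|+|\Psi_{\mathrm{id}}(\phi_j)|$ over all $\phi_j$ outside the interval is at most $\nu^Ce^{\nu\max h(\phi_\pm)}$.*

*Proof.* Choose $d$ with $|d|=1$, $|\arg d|<\pi/4$ and $d^2g'(\sigma_\phi)>0$. Consider the segment $\sigma_\phi+dv$, $|v|\le\eta$, with $\eta$ small and fixed. On it,
$$\Phi=\Phi(\sigma_\phi)-|g'(\sigma_\phi)|v^2/2+O(|v|^3).$$
At the right end $\partial_xH=-\operatorname{Re}g\le-c$, and at the left end $\partial_xH\ge c$.

Join the right end horizontally to $+\infty$. Join the left end horizontally to the imaginary axis, and then vertically to $0$. Concavity, (8) and $h\ge c$ give $H\le h-c'$ on these added pieces, for a fixed $c'>0$. Laplace's method on the segment now gives both asymptotic formulas.

For $\phi>\phi_+$, use the path $0\to iy_+\to iy_++\infty$, where $y_+=\operatorname{Im}\sigma_{\phi_+}$. By (9) and (10), $y_+\ge c/B\ge c/\nu$. On this path $H\le h(\phi_+)-(\phi-\phi_+)y$, and $H$ decreases at least linearly far to the right. The integrals are therefore
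$$O\big(e^{\nu h(\phi_+)}(1+\phi-\phi_+)^{-3/2}\big).$$
Sum over the $\phi_j$, using $m\le\sqrt\nu$. The range $\phi<\phi_-$ is symmetric. ∎

**Case I: $mB\to\infty$.** Take $\phi_\pm=\pm\epsilon B$, with $\epsilon$ small and fixed. By (9) and (10), on this interval $|\sigma_\phi-1|\le1/2$ and
$$h(0)-h(\phi)\asymp(1+\operatorname{Re}\beta)\phi^2/B^2.$$
So Lemma 4 applies.

Reindex so that $|\Psi_1(\phi_0)|$ is largest among the terms in the interval. Some $\phi_j$ has modulus at most $\pi/m=o(B)$, so $\phi_0=o(B)$. Hence the indices in the interval exhaust $\mathbb Z$, and the remaining terms are exponentially smaller than $\Psi_1(\phi_0)$.

Put $b_j=c_j\Psi_1(\phi_j)/(c_0\Psi_1(\phi_0))$. As a function of $\phi$, the critical value $\Phi(\sigma_\phi)$ has second derivative $-1/g'$ and third derivative $O(B^{-3})$. Thus
$$p_j=\omega\exp\Big(-\frac{4\pi^2\nu}{m^2g'(\sigma_{\phi_j})}+O\Big(\frac\nu{m^3B^3}\Big)+o(1)\Big),$$
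where $|\omega|=1$ and $\omega$ is independent of $j$.

Since $\nu/(mB)^3\le\Lambda/(mB)=o(\Lambda)$, we get $|p_j|\le e^{-c\Lambda}$. If $\Lambda\to\infty$, then $p_j\to0$. If $\Lambda$ is bounded, then $p_j/p_0\to1$ for fixed $j$.

Finally take
$$L(\sigma)=\frac{mg'(\sigma_{\phi_0})}{2\pi i}(\sigma-\sigma_{\phi_0}),\qquad d_j=\frac{\Psi_L(\phi_j)}{\Psi_1(\phi_j)}.$$
Because $m^2B/\nu\le1/\Lambda\le64$, Lemma 4 gives $d_j=L(\sigma_{\phi_j})+o(1)$. So $d_j\to j$ and $d_j=O(1+|j|)$. Now (7) contradicts Lemma 3.

From here on we may assume that $m$ is fixed, $\beta\to\beta_*$ and $\phi_0\to\phi_*$. For $\beta=\beta_*$, let $J$ be the maximal open interval about $0$ on which $\sigma_\phi$ continues with $\operatorname{Re}\sigma_\phi>0$ and $h>0$. It is bounded by (9).

**Case II: some $\phi_*+2\pi j/m$ lies in $J$.** Apply Lemma 4 to a compact subinterval of $J$ whose interior contains $0$ and all such points. By strict concavity, at most two of these points maximize $h$ among them. All other terms of (7) are exponentially smaller.

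If there is one dominant term, take $L=1$. If there are two, their limiting saddles are distinct. Take $L\not\equiv0$ vanishing at the limiting saddle of the term with smaller $|\Psi_1|$. In either case (7) fails.

**What remains.** At the right endpoint $\phi$ of $J$, the saddle has a limit point $x+iy$ with $x\ge0$ and $y>0$. This point is finite because $|g|\to\infty$ at infinity.

If $x>0$, maximality of $J$ forces $h=0$. If $x=0$, the saddle equation and (8) give $h=-y^2\operatorname{Re}\beta_*/2\le0$, so again $h=0$. Hence $H(iy)\le0$, with strict inequality unless $x=0$. By (8),
$$\phi+\operatorname{Im}\beta_*\ge\pi/2.$$
Equality requires $x=0=\operatorname{Re}\beta_*$. In that case $\operatorname{Re}g(iy)=0$ gives $\operatorname{Im}\beta_*=(\log y)/y\le1/e$.

The left endpoint is symmetric, so $J$ has length at least $\pi$. If Case II does not apply, then either $m=1$, or, after reindexing,
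$$m=2,\qquad\beta_*=i\lambda,\qquad|\lambda|\le1/e,\qquad\phi_*+\lambda=\pi/2.$$

**Case III: $m=1$ and $\beta_*=0$, or $m=2$ and $|\lambda|<1/e$.** For $|q|\le1$ we have $|I_n(q)|\le(n+1)^{n-1}$. So (2) converges, and $F\ne0$, whenever $|(q-1)x|<1/e$.

Apply this with $q=e^{-t}$ and $x=\nu e^{\beta+i\phi_j-3t/2}$. We obtain $E_1(\phi_j)\ne0$, which contradicts (6) if $m=1$.

If $m=2$, put $\eta=e^{\beta_*+i\phi_*}$. By (2) and dominated convergence, the ratios $E_{\mathrm{id}}/E_1$ at $\phi_0$ and $\phi_1$ tend to
$$\eta e^{T(-\beta_*\eta)}\qquad\text{and}\qquad-\eta e^{T(\beta_*\eta)}.$$
These differ, because $|T|\le1$ implies $\operatorname{Re}e^T>0$. This contradicts (6).

### 3.3. Saddles in the slit plane

From now on let $D=\mathbb C\setminus[0,\infty)$, and use the branch $0<\arg\sigma<2\pi$ in $\Phi$ and $g$. The function $\Gamma(1-s)$ has residue $(-1)^n/\Gamma(n)$ at $s=n$. The residue theorem and Stirling's formula therefore give
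$$E_L(\phi)=\frac{\nu^{3/2}}{i\sqrt{2\pi}}\int_{\mathcal C}L(\sigma)(-\sigma)^{1/2}(1+o(1))e^{\nu\Phi(\sigma)}\,d\sigma.\tag{11}$$
Here $\mathcal C$ is any fixed contour in $D$ that comes horizontally from $+\infty$ above the slit and returns horizontally below it. The factor $1+o(1)$ is holomorphic and uniform at positive distance from the slit. On the tails, $H\le-x\log x+Cx$.

We use the theorem of Chester, Friedman and Ursell [CFU] in the following form. Suppose that, for the limiting parameters, $H|_{\mathcal C}$ is maximal only at a double zero of $\Phi'$, where $\mathcal C$ passes between two different valleys. Then there is a local coordinate $u$, analytic in the parameters, in which
$$\Phi=\Omega+u^3/3-\zeta u,\qquad\zeta\to0,$$
and the two valleys have directions $\arg u=\pm\pi/3$. With $Z=\nu^{2/3}\zeta$ and $L$ fixed,
$$E_L=\pm\sqrt{2\pi}\,\nu^{3/2}e^{\nu\Omega}\Big[(\alpha_0+o(1))\frac{\operatorname{Ai}(Z)}{\nu^{1/3}}-(\alpha_1+o(1))\frac{\operatorname{Ai}'(Z)}{\nu^{2/3}}\Big].\tag{12}$$
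Here $\alpha_0+\alpha_1u$ is the linear Taylor polynomial of $L(\sigma)(-\sigma)^{1/2}d\sigma/du$ for the limiting parameters.

**Case IV: $m=1$ and $\beta_*\ne0$.** Since $0\in J$, we may take $0<\phi_*<2\pi$. We first construct a contour for the limiting parameters.

*There are exactly two saddles in $D$, counted with multiplicity.* On each edge of the slit, $\operatorname{Re}g$ increases with $x$ and vanishes at $x=1$. At that point $g-i\phi_*$ equals $-i\phi_*$ on the upper edge and $i(2\pi-\phi_*)$ on the lower edge.

Follow a keyhole contour along the upper edge, the large circle, the lower edge and the small circle. In the limit, the argument of $g-i\phi_*$ changes by
$$\pi+\arg\beta_*,\qquad2\pi,\qquad\pi-\arg\beta_*,\qquad0,$$
respectively. The total is $4\pi$, as claimed.

*There is a contour on which $H$ is maximal only at saddles.* Let $h_*=\inf_{\mathcal C}\max_{\mathcal C}H$. Every contour crosses a fixed ray on which $\beta_*\sigma^2<0$, and $H$ is bounded below on that ray. So $h_*$ is finite.

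We apply the mountain-pass deformation. Away from the slit use the vector field $-\nabla H/(1+|\nabla H|^2)^{1/2}$. Near the slit use $-\partial_x$ for $x<1$ and $+\partial_x$ for $x>1$, except near $\sigma=1$, where we move vertically away from the slit. These fields decrease $H$, because
$$\partial_xH=-\operatorname{Re}g,\qquad\partial_yH=\operatorname{Im}g-\phi_*.$$
Glue them by a partition of unity. The resulting field is bounded, and its forward flow never reaches the slit. Since $|\nabla H|\to\infty$ at infinity, the flow lowers $H$ at a uniform rate outside any neighbourhood of the saddles. Cut the field off where $H<h_*-1$, so that the tails stay fixed.

Fix small neighbourhoods of the saddles. Take a contour whose maximum is sufficiently close to $h_*$, and let it flow for a short fixed time. The new contour has $H<h_*$ outside the neighbourhoods of saddles of height $h_*$.

Take these neighbourhoods to be discs in coordinates $v$ in which $\Phi$ is a constant plus $v^2$ or $v^3$. In each disc, replace the part of the contour between first entry and last exit by two radii. If the two endpoints lie in the same valley, join them within that valley instead. By the definition of $h_*$, at least one saddle remains on the contour.

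*Conclusion of Case IV.* If the saddles are simple, Laplace's method in (11) gives
$$E_L(\phi_0)=\sum_i\big(L(\sigma_i)+o(1)\big)A_i.$$
The sum has one or two terms, the $\sigma_i$ are distinct, and the $A_i\ne0$ do not depend on $L$. This contradicts (6), as in Case II.

If the saddle is double, use (12). The map $L\mapsto(\alpha_0,\alpha_1)$ is bijective, and $\operatorname{Ai}$ and $\operatorname{Ai}'$ have no common zero. Choosing $L$ to select the larger of the two terms gives $E_L\ne0$, again contradicting (6).

**Case V: $m=2$ and $|\lambda|=1/e$.** By complex conjugation assume $\lambda=1/e$. For the limiting parameters, $H(iy)=\pi\min(y,0)$ at $\phi_*$ and $H(iy)=-\pi\max(y,0)$ at $\phi_*+\pi$. In both cases
$$\partial_xH=y/e-\log|\sigma|.$$
This is positive near the open segment from $-iew$ to $ie$. It is negative on the open horizontal rays to the right of the two endpoints.

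Let $\mathcal C$ come along the upper ray to $ie$, run just to the left of the segment to $-iew$, and leave along the lower ray. Then $H<0$ on $\mathcal C$ except at one point, where $H=0$ and $\mathcal C$ changes valley. For $\phi_*$ this point is the double saddle $ie$. For $\phi_*+\pi$ it is the simple saddle $-iew$.

Define $\ell\to0$ by $\beta e^{\beta+i\phi_0}=-e^{\ell-1}$. At a saddle, $W=\beta\sigma$ satisfies
$$We^W=\beta e^{\beta+i\phi},\qquad\nu\Phi=(W+W^2/2)/t.$$
At $\phi_1$ we have $W\to w$. Laplace's method gives $E_{\mathrm{id}}(\phi_1)/E_1(\phi_1)\to-iew$ and
$$|E_1(\phi_1)|\asymp\nu\exp\operatorname{Re}\frac{w+w^2/2+w\ell+O(|\ell|^2)}t.\tag{13}$$

At $\phi_0$ we use (12), with $(\beta,\ell)$ as parameters. In the limit $\Phi'''(ie)=-e^{-2}$, and $\mathcal C$ uses the valleys with directions $0$ and $-2\pi/3$. So $d\sigma/du=\gamma e^{-i\pi/3}$ at the saddle, with $\gamma>0$. The saddles coalesce exactly when $\ell=0$, and $\partial_\ell\Phi=\sigma$. Therefore
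$$\zeta=-(\gamma+o(1))e^{-i\pi/3}\ell.$$
At both saddles $W+W^2/2=-\frac12-\ell+O(|\ell|^{3/2})$. Hence
$$|E_1(\phi_0)|\le\nu^C\exp\Big(\operatorname{Re}\frac{-1/2-\ell}t+O(\nu|\ell|^{3/2})\Big).\tag{14}$$

By (6), $E_{\mathrm{id}}(\phi_0)/E_1(\phi_0)\to-iew$. If $\operatorname{Ai}'(Z)=o(\nu^{1/3}|\operatorname{Ai}(Z)|)$ along a subsequence, then (12) would give the limit $ie$ instead. Now $Z=o(\nu^{2/3})$, and for each $\delta>0$,
$$\operatorname{Ai}'(Z)/\operatorname{Ai}(Z)=O(1+|Z|^{1/2})\quad\text{if }|Z|\le1\text{ or }|\arg Z|\le\pi-\delta.$$
It follows that eventually $|Z|>1$, and that $\arg(-Z)\to0$. Thus $|\ell|\ge c\nu^{-2/3}$ and $\arg\ell\to\pi/3$.

Since $\nu t\to i/e$, we obtain
$$\operatorname{Re}(\ell/t)\ge c\nu|\ell|\ge c'\nu^{1/3}.$$
Also $\operatorname{Re}(1/t)\ge0$. So the right side of (13) tends to infinity, and that of (14) tends to zero. But (6) gives $|E_1(\phi_0)|=|E_1(\phi_1)|$. This last contradiction proves the Proposition. ∎

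## 4. Proof of Theorem 2

**Finiteness.** At a multiple zero, $\operatorname{Re}\tau\le2$ and $\nu$ is bounded, so $|x|$ is bounded. The multiple zeros $(x,q)$ with $|q|\le1$ therefore form a compact set, on which $x\ne0$ and $q\ne0$. It suffices to show that they are isolated.

The function $f$ is smooth up to $\operatorname{Re}\tau=0$ and satisfies $f_\tau=-\frac12f_{\xi\xi}$. Let $\xi_0$ be a zero of $f(\cdot,\tau_0)$ of multiplicity $r$. Taylor's formula gives, for bounded $v$,
$$f(\xi_0+\varepsilon v,\tau_0+\varepsilon^2)=A\varepsilon^r\big(\mathrm{He}_r(v)+O(|\varepsilon|)\big),\qquad A\ne0.$$
This holds for small complex $\varepsilon$ with $\operatorname{Re}(\tau_0+\varepsilon^2)\ge0$. The Hermite polynomial $\mathrm{He}_r$ has $r$ distinct zeros. By Rouché's theorem, all $r$ zeros near $\xi_0$ are simple for nearby $\tau\ne\tau_0$. This proves finiteness.

**Analyticity.** First we check that zeros cannot escape to infinity inside the punctured disc. Put $x=Nq^{1/2-N}z$ with $|z|=1$. Dividing $F(x,q)$ by its term of degree $N$ gives
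$$\sum_{j\ge-N}\frac{N!\,N^j}{(N+j)!}\,q^{j^2/2}z^j\ \longrightarrow\ \sum_{j\in\mathbb Z}q^{j^2/2}z^j\qquad(N\to\infty).$$
The factorial ratios are at most $1$, so the convergence is uniform on compact radial segments of the punctured disc. The limit does not vanish on $|z|=1$, by the triple product. Thus a branch of zeros followed along such a segment stays inside one of the circles $|x|=N|q|^{1/2-N}$.

Now continue $x_k$ outward along a radius. If the continuation first fails at $q_0$ with $|q_0|<1$, then $x_k$ stays bounded and so tends to a zero of $F(\cdot,q_0)$. That zero is multiple, by the implicit function theorem.

At most $r$ distinct branches can tend to a zero of multiplicity $r$, and there are only finitely many multiple zeros. Hence all but finitely many $x_k$ continue along every radius.

For those $k$, the function $-q^{k-1}x_k(q)/k$ is holomorphic in the unit disc. It has no zeros there, since it equals $1$ at the origin and $F(0,q)=1$. Both series in (1) therefore converge for $|q|<1$. ∎
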